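\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\scp}[2]{\langle #1 , #2 \rangle}
\newcommand{\J}{{\mathcal J}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\bj}{{\boldsymbol{j}}}
\newcommand{\bi}{{\boldsymbol{i}}}
\newcommand{\one}{{\boldsymbol{1}}}
\newcommand{\Xh}{\widehat{X}}
\newcommand{\Yh}{\widehat{Y}}
\newcommand{\kh}{\widehat{k}}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}

\title[A Short Error Analysis of the Non-uniform Euler Scheme]%
{A Short Error Analysis of the Implicit Euler Scheme with Non-uniform
Time Discretization for Stochastic Heat Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the error bound of M\"uller-Gronbach and
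Ritter for their implicit Euler scheme, in which every component of the
driving Brownian motion has its own step-size. The assumptions, the
algorithm, and the bound are unchanged. We compare the solution and the
scheme at two different times and enclose the discrete semigroup between
two exponentials. As a result, the proof needs no intermediate
approximation, no stability estimate for the scheme, and no estimate of
regularity in time.
\end{abstract}

\maketitle

\section{Introduction}

The scalar components of a trace class Brownian motion $W$ have
different variances, so it is natural to sample them at different
rates. M\"uller-Gronbach, Ritter (2007b) construct an implicit Euler
scheme of this kind for the stochastic heat equation
\begin{equation}\label{heat}
\begin{aligned}
dX(t) &= \Delta X(t) \, dt + B(X(t))\, dW(t),\\
X(0) &= \xi
\end{aligned}
\end{equation}
on $H = L_2(\left]0,1\right[^d)$ with multiplicative noise. Their main
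theorem bounds the error
\[
e(\Xh) = \left(E \int_0^1 \| X(t) - \Xh(t) \|^2 \, dt \right)^{1/2}
\]
of a version $\Xh = \Xh_N^*$ of the scheme that uses $O(N)$ values of
scalar Brownian motions. For instance, if the covariance of $W$ has the
eigenvalues $|\bi|_2^{-\gamma}$, $\bi \in \N^d$, with $\gamma > d$ and
$\gamma \neq 2d$, then
\[
e(\Xh^*_N) \leq c \cdot N^{-\alpha^*(\gamma,d)}, \qquad
\alpha^*(\gamma,d) = \frac{1}{2}-\frac{(2d-\gamma)_+}{2(d+2)}.
\]

In this paper we give a simpler proof of that theorem in its full
generality, together with the underlying bound for arbitrary step-sizes;
see Theorems \ref{t1} and \ref{t2}.

The difficulty is that the error is an integral over time, whereas the
scheme feeds back its values at the nodes of many different grids. The
original proof bridges this gap by estimates of regularity in time, both
for an It\^o-Galerkin approximation and for the scheme. The latter rest
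on a discrete smoothing property and on a moment bound, which is obtained
from a further auxiliary process. In total the proof takes a
proposition, six lemmas, a regularity lemma from M\"uller-Gronbach,
Ritter (2007a), and three applications of Gronwall's Lemma.

Our proof takes two elementary lemmas and one application of Gronwall's
Lemma. It rests on two observations.
\begin{itemize}
\item[(i)]
It\^o's isometry compares $X(t)$ with $\Xh(u)$ just as easily for
$u \neq t$ as for $u=t$. Let $u$ be the last node up to time $t$ in one
of the grids, and sum over the grids with the eigenvalues of the
covariance as weights. The resulting quantity satisfies a closed
Gronwall inequality, whose inhomogeneity involves only deterministic
kernels and the exact solution.
\item[(ii)]
On any grid with steps at most $\kappa$, the implicit Euler
approximation to $e^{-\mu t}$ decays at a rate between $\nu$ and $\mu$,
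where $1/\nu = 1/\mu + \kappa$. The area between $e^{-\nu t}$ and
$e^{-\mu t}$ equals $\kappa$, whatever the value of $\mu$. This yields
the only estimate that we need for the time discretization.
\end{itemize}

The scheme has been carried over to the sphere by Kazashi, Le Gia
(2019), whose analysis again involves an It\^o-Galerkin approximation and
regularity in time. Kazashi (2018) proves discrete maximal regularity
for the scheme, and he writes it as a stochastic integral of a step
process, as we do. Evaluating the defect of a scheme at the exact
solution is the classical consistency argument; see Kruse (2014) for
stochastic evolution equations. Strong errors of stochastic Volterra
equations are bounded by distances of kernels in, e.g., Alfonsi, Kebaier
(2024). For the truncation of the noise we keep the integration by parts
from M\"uller-Gronbach, Ritter (2007b, Lemma 1), written in dual form.
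Our contribution is the use of (i) and (ii), which we have not seen in
earlier analyses of the scheme.

Sections \ref{s2} and \ref{s3} recall the setting and the algorithm.
Section \ref{s4} contains the error bounds, and Section \ref{s5} relates
them to the known lower bounds. All proofs are in Section \ref{sp}.

\section{Assumptions}\label{s2}

We write $\scp{\cdot}{\cdot}$ and $\|\cdot\|$ for the inner product and
the norm of $H$, and $|\cdot|_2$ for the Euclidean norm. The initial
value $\xi$ is an arbitrary element of $H$. The Dirichlet Laplacian
satisfies $\Delta h_\bi = -\mu_\bi h_\bi$ for the orthonormal basis
\[
h_\bi (z) = 2^{d/2} \prod_{\ell=1}^d \sin( i_\ell \pi z_\ell),
\qquad \mu_\bi = \pi^2 |\bi|_2^2, \qquad \bi \in \N^d.
\]

The noise is $W = \sum_{\bi} \lambda_\bi^{1/2} \beta_\bi h_\bi$ with
independent standard Brownian motions $\beta_\bi$ and
$\lambda_\bi = \lambda(|\bi|_2)$. Here
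$\lambda : \left[1,\infty\right[ \to \left]0,\infty\right[$ is
non-increasing,
\[
\lambda(r) = r^{-\gamma} L(r), \qquad
\gamma \in \left[d,\infty\right[ \setminus \{2d\},
\]
with a slowly varying function $L$, and
$\int_1^\infty \lambda(r)\, r^{d-1} \, dr < \infty$. Thus the covariance
$Q$ of $W$ has the finite trace $\sum_\bi \lambda_\bi$.

The diffusion coefficient is $B(x) h = (g \circ x) \cdot h$, where
$g \in C^1(\R)$ has a bounded derivative.

The symbol $\preceq$ denotes an inequality up to a positive factor that
depends on $d$, $\xi$, $\lambda$, and $g$ alone, and $\asymp$ denotes
such inequalities in both directions. Put $B_\bi(x) = B(x) h_\bi$. Since
$\|h_\bi\|_\infty \leq 2^{d/2}$, we have
\begin{equation}\label{lip}
\|B_\bi(x) - B_\bi(y)\| \preceq \|x-y\|, \qquad
\|B_\bi(x)\| \preceq 1 + \|x\|
\end{equation}
for all $x,y \in H$ and $\bi \in \N^d$.

\begin{rem}
By \eqref{lip}, $B$ is a Lipschitz mapping from $H$ into the
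Hilbert-Schmidt operators from $Q^{1/2}(H)$ to $H$. For such a
coefficient, \eqref{heat} has a unique continuous adapted mild solution
$X$, and
\begin{equation}\label{mom}
\sup_{t \in [0,1]} E \|X(t)\|^2 \preceq 1,
\end{equation}
see Da Prato, Zabczyk (1992, Sec.\ 7.1). Put
$\xi_\bj = \scp{\xi}{h_\bj}$ and
\[
k_\bj(t,s) = 1_{\{s \leq t\}} \cdot e^{-\mu_\bj (t-s)}.
\]
Being a mild solution means that the coefficients
$Y_\bj(t) = \scp{X(t)}{h_\bj}$ satisfy
\begin{equation}\label{mild}
Y_\bj(t) = k_\bj(t,0) \, \xi_\bj +
\sum_{\bi \in \N^d} \lambda_\bi^{1/2} \int_0^1
k_\bj(t,s) \, \scp{B_\bi(X(s))}{h_\bj} \, d\beta_\bi(s).
\end{equation}
\end{rem}

\section{The Algorithm}\label{s3}

The scheme of M\"uller-Gronbach, Ritter (2007b) is specified by radii
$I,J > 0$, which define
\[
\I = \{ \bi \in \N^d : |\bi|_2 \leq I\}, \qquad
\J = \{ \bj \in \N^d : |\bj|_2 \leq J\},
\]
and by a vector $n \in \N^\I$. For $\bi \in \I$ it evaluates $\beta_\bi$
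at the nodes $t_{\ell,\bi} = \ell/n_\bi$, $\ell = 0,\dots,n_\bi$. Let
$0 = \tau_0 < \dots < \tau_M = 1$ be the list of all these nodes, with
$M=1$ if $\I$ is empty. For $t \in [0,1]$ put
\[
t^+ = \min \{\tau_m : \tau_m \geq t\}.
\]
The implicit Euler approximation $\Gamma_\bj(t)$ to $e^{-\mu_\bj t}$ is
defined by $\Gamma_\bj(0)=1$ and
\begin{equation}\label{gamma}
\Gamma_\bj(t) =
\frac{\Gamma_\bj(\tau_{m-1})}{1+\mu_\bj (t-\tau_{m-1})},
\qquad t \in \left]\tau_{m-1},\tau_m\right].
\end{equation}
The scheme is $\Xh(t) = \sum_{\bj \in \J} \Yh_\bj(t) \, h_\bj$, where
\begin{multline}\label{scheme}
\Yh_\bj (t) = \Gamma_\bj (t) \, \xi_\bj +
\sum_{\bi \in \I} \lambda_\bi^{1/2}
\sum_{\ell :\, 0 < t_{\ell,\bi} \leq t^+}
\frac{\Gamma_\bj(t)}{\Gamma_\bj(t_{\ell-1,\bi})} \\
\cdot \scp{B_\bi(\Xh(t_{\ell-1,\bi}))}{h_\bj} \cdot
(\beta_\bi (t_{\ell,\bi}) - \beta_\bi (t_{\ell-1,\bi})).
\end{multline}
Every node below $t^+$ is below $t$, so \eqref{scheme} is a recursion.
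By induction and \eqref{lip}, each $\Xh(\tau_m)$ is square integrable
and depends only on the noise up to time $\tau_m$.

We bring \eqref{scheme} into the form \eqref{mild}. For $\bi \in \I$ let
\[
\eta_\bi(s) = \lfloor n_\bi s \rfloor / n_\bi, \qquad
\kh_{\bi,\bj}(t,s) = 1_{\{\eta_\bi(s) + 1/n_\bi \leq t^+\}} \cdot
\frac{\Gamma_\bj(t)}{\Gamma_\bj(\eta_\bi(s))}.
\]
Then
\begin{equation}\label{mildh}
\Yh_\bj(t) = \Gamma_\bj(t) \, \xi_\bj +
\sum_{\bi \in \I} \lambda_\bi^{1/2} \int_0^1
\kh_{\bi,\bj}(t,s) \, \scp{B_\bi(\Xh(\eta_\bi(s)))}{h_\bj}
\, d\beta_\bi(s).
\end{equation}
The process $\Xh$ need not be adapted between the nodes. For fixed $t$,
however, the integrands in \eqref{mildh} are adapted step processes in
$s$, so these are ordinary It\^o integrals.

If $\kh_{\bi,\bj}(t,s) \neq 0$, then $\eta_\bi(s) \leq s < t^+$, and
hence $\eta_\bi(s) < t$. As $\Gamma_\bj$ decreases, we obtain
\begin{equation}\label{supp}
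0 \leq \kh_{\bi,\bj}(t,s) \leq 1_{\{\eta_\bi(s) < t,\ s < t^+\}}.
\end{equation}

\section{Error Analysis}\label{s4}

The following results are Theorems 1 and 2 of M\"uller-Gronbach, Ritter
(2007b). The first one covers every choice of the parameters.

\begin{theorem}\label{t1}
Let $I,J>0$ and $n \in \N^\I$. Then
\[
e^2(\Xh) \preceq 1/J^2 + \sum_{\bi \in \I} \lambda_\bi / n_\bi +
\sum_{\bi \notin \I} \lambda_\bi / \mu_\bi.
\]
\end{theorem}

For $N \in \N$ put
\[
\sigma_N =
\begin{cases}
N^{\frac{d-\gamma/2}{d+2}} \cdot \bigl(L(N^{1/(d+2)})\bigr)^{1/2}
& \text{if $\gamma < 2d$,}\\
1 & \text{if $\gamma > 2d$,}
\end{cases}
\]
and
\[
e_*(N) = \sigma_N \cdot N^{-1/2}.
\]
The algorithm $\Xh_N^*$ is the scheme \eqref{scheme} with
\[
I = N^{1/(d+2)}, \qquad J = 1/e_*(N), \qquad
n_\bi = \bigl\lceil \lambda_\bi^{1/2} \cdot N/\sigma_N \bigr\rceil.
\]

\begin{theorem}\label{t2}
For all $N \in \N$,
\[
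e(\Xh_N^*) \preceq e_*(N).
\]
The number of evaluations of scalar Brownian motions is
$\sum_{\bi \in \I} n_\bi \asymp N$, as soon as $\I$ is non-empty.
\end{theorem}

\begin{rem}
The proof of Theorem \ref{t1} requires only that the $\lambda_\bi$ are
positive and summable. It therefore also covers the bounds for
$\lambda(r) = r^{-2d}$ and for uniform discretizations, which
M\"uller-Gronbach, Ritter (2007b, Remarks 2 and 3) deduce from that
theorem.
\end{rem}

\section{Optimality}\label{s5}

Let $e(N)$ be the infimum of the errors of all methods that depend
measurably on a total of $N$ values of the processes $\beta_\bi$ at fixed
nodes. M\"uller-Gronbach, Ritter (2007b, Thm.\ 3) conclude that
$e(\Xh_N^*) \asymp e(N)$ by combining Theorem \ref{t2} with the lower
bound $e(N) \succeq e_*(N)$, which they quote from M\"uller-Gronbach,
Ritter (2007a, Thm.\ 1). Deterministic equations, such as the one with
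$g=0$, must of course be excluded here. The lower bound is a separate
result, and we neither use nor reprove it.

\section{Proofs}\label{sp}

We first record two facts about the solution. Put
\[
a_{\bi,\bj}(s) = E \bigl( \scp{B_\bi(X(s))}{h_\bj}^2 \bigr).
\]
By \eqref{lip} and \eqref{mom},
\begin{equation}\label{suma}
\sum_{\bj \in \N^d} a_{\bi,\bj}(s) \preceq 1
\end{equation}
for all $\bi$ and $s$. For $x \in H$ let
\[
\|x\|_\nabla^2 = \sum_{\bj \in \N^d} \mu_\bj \scp{x}{h_\bj}^2
\in [0,\infty].
\]
Since $\int_0^1 k_\bj^2(t,s) \, dt \leq 1/\mu_\bj$, It\^o's isometry in
\eqref{mild} gives the usual energy estimate
\begin{equation}\label{energy}
\int_0^1 E \|X(t)\|_\nabla^2 \, dt \leq \|\xi\|^2 +
\sum_{\bi \in \N^d} \lambda_\bi \int_0^1
\sum_{\bj \in \N^d} a_{\bi,\bj}(s) \, ds \preceq 1.
\end{equation}

\subsection{Properties of the truncation}

The modes of the solution and of the noise that the scheme ignores enter
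the error through
\[
R(t) = \sum_{\bj \notin \J} E (Y_\bj^2(t)) +
\sum_{\bi \notin \I} \lambda_\bi \sum_{\bj \in \J}
\int_0^1 k_\bj^2(t,s) \, a_{\bi,\bj}(s) \, ds.
\]

\begin{lemma}\label{l1}
We have
\[
\int_0^1 R(t) \, dt \preceq 1/J^2 +
\sum_{\bi \notin \I} \lambda_\bi/\mu_\bi.
\]
\end{lemma}

\begin{proof}
The first sum in $R(t)$ is at most $E\|X(t)\|_\nabla^2 / J^2$. In view of
\eqref{energy} and $\int_0^1 k_\bj^2(t,s) \, dt \leq 1/\mu_\bj$, the
lemma thus follows from
\begin{equation}\label{osc}
\sum_{\bj \in \J} \scp{B_\bi(x)}{h_\bj}^2 / \mu_\bj
\preceq (1 + \|x\|_\nabla^2)/\mu_\bi, \qquad x \in H.
\end{equation}

To prove \eqref{osc} we may assume that $x$ is a finite linear
combination of the $h_\bj$. Indeed, $B_\bi$ is continuous, and truncating
the expansion of $x$ does not increase $\|x\|_\nabla$. For finite linear
combinations we have $\|x\| \leq \|x\|_\nabla = \|\nabla x\|$. Put
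\[
w = g \circ x, \qquad
v = \sum_{\bj \in \J} \mu_\bj^{-1} \scp{B_\bi(x)}{h_\bj} \, h_\bj.
\]
The left-hand side of \eqref{osc} equals both $\|v\|_\nabla^2$ and
$\scp{h_\bi}{wv}$. The function $wv$ is $C^1$ on $[0,1]^d$ and vanishes
on the boundary, and $|\nabla h_\bi|_2^2 \leq 2^d \mu_\bi$. Hence Green's
formula yields
\begin{align*}
\mu_\bi \|v\|_\nabla^2
= \int_{[0,1]^d} \nabla h_\bi \cdot \nabla (wv)
&\preceq \mu_\bi^{1/2}
\bigl( \|\nabla w\| \, \|v\| + \|w\| \, \|\nabla v\| \bigr) \\
&\preceq \mu_\bi^{1/2} \, (1 + \|x\|_\nabla) \, \|v\|_\nabla,
\end{align*}
which implies \eqref{osc}.
\end{proof}

\subsection{Properties of the implicit Euler scheme}

We compare the kernels in \eqref{mild} and \eqref{mildh}, allowing for a
delay in the second one. Let $\tau^* = \max_m (\tau_m - \tau_{m-1})$.

\begin{lemma}\label{l2}
Let $\delta \geq 0$, and let $\eta : [0,1] \to [0,1]$ be measurable with
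$t - \delta \leq \eta(t) \leq t$. Then, for $\bi \in \I$, $\bj \in \J$,
and $s \in [0,1]$,
\begin{align*}
\int_0^1 \bigl( k_\bj(t,s) - \kh_{\bi,\bj}(\eta(t),s) \bigr)^2 \, dt
&\leq 3/n_\bi + 2 \delta,\\
\int_0^1 \bigl( k_\bj(t,0) - \Gamma_\bj(\eta(t)) \bigr)^2 \, dt
&\leq 3 \tau^* + 2 \delta.
\end{align*}
\end{lemma}

\begin{proof}
For the first claim put $\phi = \kh_{\bi,\bj}(\cdot,s)$,
$b = \eta_\bi(s)$, and $\kappa = 1/n_\bi$. For the second claim put
$\phi = \Gamma_\bj$, $b = s = 0$, and $\kappa = \tau^*$. In both cases
$\tau^* \leq \kappa$ and $b \leq s \leq b+\kappa$. Moreover, $\phi(u)$
lies in $[0,1]$, vanishes for $u < b$, and equals
$\Gamma_\bj(u)/\Gamma_\bj(b)$ for $u \geq b+\kappa$; see \eqref{supp}.

Write $\mu = \mu_\bj$ and define $\nu$ by $1/\nu = 1/\mu + \kappa$. The
function $\Gamma_\bj$ is continuous, and by \eqref{gamma}
\[
- (\ln \Gamma_\bj)^\prime (u) = \frac{1}{1/\mu + u - \tau_{m-1}}
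\in [\nu,\mu], \qquad u \in \left]\tau_{m-1},\tau_m\right[.
\]
Consequently,
\begin{equation}\label{sand}
e^{-\mu(u-b)} \leq \Gamma_\bj(u)/\Gamma_\bj(b) \leq e^{-\nu(u-b)},
\qquad u \in [b,1].
\end{equation}

Let $c = b+\kappa+\delta$, and consider the numbers $k_\bj(t,s)$ and
$\phi(\eta(t))$. Both lie in $[0,1]$, so their squared distance is at
most their distance. Both vanish if $t < b$. If $t \geq c$, then
$\eta(t) \geq b+\kappa$, and $t-s$ as well as $\eta(t)-b$ belong to
$[t-c,t-b]$. In this case, by \eqref{sand}, both numbers lie between
$e^{-\mu(t-b)}$ and $e^{-\nu(t-c)}$. Therefore
\begin{align*}
\int_0^1 \bigl( k_\bj(t,s) - \phi(\eta(t)) \bigr)^2 \, dt
&\leq (c-b) +
\int_c^\infty \bigl( e^{-\nu(t-c)} - e^{-\mu(t-b)} \bigr) \, dt\\
&= (c-b) + \kappa + \frac{1 - e^{-\mu(c-b)}}{\mu} \\
&\leq 2(c-b) + \kappa = 3\kappa + 2\delta. \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
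Let $\epsilon$ denote the right-hand side in the theorem, and let
$\one = (1,\dots,1)$. If $\one \in \I$, then
$\tau^* \leq 1/n_\one \leq \epsilon/\lambda_\one$. Otherwise
$\tau^* \leq 1 \leq \epsilon \mu_\one/\lambda_\one$. In either case
$\tau^* \preceq \epsilon$.

We will apply Gronwall's Lemma to the integral of
\[
F(s) = \sum_{\bi \in \I} \lambda_\bi \,
E \|X(s) - \Xh(\eta_\bi(s))\|^2.
\]
This function is bounded, by \eqref{mom} and because it involves only
the finitely many square integrable values $\Xh(\tau_m)$.

Fix $t,u \in [0,1]$ and $\bj \in \J$, and subtract \eqref{mildh} at time
$u$ from \eqref{mild} at time $t$. For $\bi \in \I$ the integrand with
respect to $\lambda_\bi^{1/2} d\beta_\bi(s)$ is
\begin{multline*}
\bigl( k_\bj(t,s) - \kh_{\bi,\bj}(u,s) \bigr) \,
\scp{B_\bi(X(s))}{h_\bj} \\
+ \kh_{\bi,\bj}(u,s) \,
\scp{B_\bi(X(s)) - B_\bi(\Xh(\eta_\bi(s)))}{h_\bj}.
\end{multline*}
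Apply It\^o's isometry and sum over $\bj$. By \eqref{supp}, Bessel's
inequality, and \eqref{lip}, the second summands contribute at most a
constant times $\int_0^{u^+} F(s) \, ds$. The terms with $\bi \notin \I$
or $\bj \notin \J$ contribute $R(t)$. Thus
\begin{equation}\label{two}
E \|X(t) - \Xh(u)\|^2 \preceq \rho(t,u) + \int_0^{u^+} F(s) \, ds,
\end{equation}
where
\begin{align*}
\rho(t,u) = R(t) &+ \sum_{\bj \in \J}
\bigl( k_\bj(t,0) - \Gamma_\bj(u) \bigr)^2 \, \xi_\bj^2 \\
&+ \sum_{\bi \in \I} \lambda_\bi \sum_{\bj \in \J} \int_0^1
\bigl( k_\bj(t,s) - \kh_{\bi,\bj}(u,s) \bigr)^2 \,
a_{\bi,\bj}(s) \, ds.
\end{align*}
Let $\eta$ and $\delta$ be as in Lemma \ref{l2}. Integrating first with
respect to $t$, we get from Lemmas \ref{l1} and \ref{l2} and from
\eqref{suma} that
\begin{equation}\label{defect}
\int_0^1 \rho(t,\eta(t)) \, dt \preceq
\epsilon + (\tau^* + \delta) \|\xi\|^2 +
\sum_{\bi \in \I} \lambda_\bi \, (1/n_\bi + \delta)
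\preceq \epsilon + \delta.
\end{equation}

Now take $u = \eta_\bi(t)$ in \eqref{two}. This is a node, so
$u^+ = u \leq t$, and \eqref{defect} holds with $\delta = 1/n_\bi$.
Multiply by $\lambda_\bi$, sum over $\bi \in \I$, and integrate over
$t \in [0,r]$. Since
$\sum_{\bi \in \I} \lambda_\bi (\epsilon + 1/n_\bi) \preceq \epsilon$,
the result is
\[
\int_0^r F(t) \, dt \preceq
\epsilon + \int_0^r \! \int_0^t F(s) \, ds \, dt, \qquad r \in [0,1].
\]
Gronwall's Lemma gives $\int_0^1 F(t) \, dt \preceq \epsilon$.

Finally, take $u=t$ in \eqref{two} and $\delta=0$ in \eqref{defect} to
obtain
\[
e^2(\Xh) \preceq \int_0^1 \rho(t,t) \, dt + \int_0^1 F(s) \, ds
\preceq \epsilon. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
We claim that, for $I = N^{1/(d+2)}$,
\begin{equation}\label{sums}
\sum_{\bi \in \I} \lambda_\bi^{1/2} \preceq \sigma_N, \qquad
\sum_{\bi \notin \I} \lambda_\bi/\mu_\bi \preceq \sigma_N^2/N.
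\end{equation}
Since $\lambda$ is positive and monotone, the slowly varying function
$L$ is bounded away from $0$ and $\infty$ on compact sets. For such a
function and any $\theta>0$, Potter's theorem provides a constant $C$
with
\[
L(r)/L(q) \leq C \cdot \max(r/q,\, q/r)^\theta, \qquad q,r \geq 1,
\]
see Bingham, Goldie, Teugels (1987, Thm.\ 1.5.6). We take
$\theta = \min(1,|\gamma-2d|/2)$. Comparison with integrals shows that
$\sum_{\bi \in \I} (I/|\bi|_2)^p \preceq I^d$ for fixed $0 \leq p<d$ and
$\sum_{\bi \notin \I} (I/|\bi|_2)^p \preceq I^d$ for fixed $p>d$. Hence
\[
\sum_{\bi \notin \I} \lambda_\bi/\mu_\bi \preceq
\lambda(I) \, I^{-2} \sum_{\bi \notin \I} (I/|\bi|_2)^{\gamma+2-\theta}
\preceq \lambda(I) \, I^{d-2} = \lambda(I) \, I^{2d}/N.
\]
If $\gamma < 2d$, then $\lambda(I) \, I^{2d} = \sigma_N^2$ and
\[
\sum_{\bi \in \I} \lambda_\bi^{1/2} \preceq
\lambda(I)^{1/2} \sum_{\bi \in \I} (I/|\bi|_2)^{(\gamma+\theta)/2}
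\preceq \sigma_N.
\]
If $\gamma > 2d$, then $\lambda(r) \preceq r^{-(\gamma-\theta)}$ with
$\gamma - \theta > 2d$, so that $\lambda(I) \, I^{2d} \preceq 1$ and
$\sum_{\bi \in \N^d} \lambda_\bi^{1/2} < \infty$. This proves
\eqref{sums}.

By the choice of $n_\bi$ and \eqref{sums},
\[
\sum_{\bi \in \I} \lambda_\bi/n_\bi \leq
\frac{\sigma_N}{N} \sum_{\bi \in \I} \lambda_\bi^{1/2}
\preceq \sigma_N^2/N.
\]
As $1/J^2 = \sigma_N^2/N = e_*^2(N)$, Theorem \ref{t1} yields the error
bound.

It remains to count the evaluations. For $\I \neq \emptyset$ the first
estimate in \eqref{sums} is sharp: the sum is at least
$\lambda_\one^{1/2}$, and it is also at least
$\#\I \cdot \lambda(I)^{1/2} \asymp I^d \lambda(I)^{1/2}$. Thus
$\sum_{\bi \in \I} \lambda_\bi^{1/2} N/\sigma_N \asymp N$, and rounding
up adds at most $\#\I \leq I^d \leq N$.
\end{proof}

\section*{References}

{\small

\noindent
Alfonsi, A., and Kebaier, A. (2024),
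Approximation of stochastic Volterra equations with kernels of
completely monotone type,
Math.\ Comp.\ {\bf 93}, 643--677. arXiv:2102.13505.
\medskip

\noindent
Bingham, N. H., Goldie, C. M., and Teugels, J. L. (1987),
Regular Variation,
Cambridge Univ.\ Press, Cambridge.
\medskip

\noindent
Da Prato, G., and Zabczyk, J. (1992),
Stochastic Equations in Infinite Dimensions,
Cambridge Univ.\ Press, Cambridge.
\medskip

\noindent
Kazashi, Y. (2018),
Discrete maximal regularity of an implicit Euler--Maruyama scheme with
non-uniform time discretisation for a class of stochastic partial
differential equations,
Electron.\ Commun.\ Probab.\ {\bf 23}, no.\ 29, 1--14. arXiv:1804.03355.
\medskip

\noindent
Kazashi, Y., and Le Gia, Q. T. (2019),
A non-uniform discretization of stochastic heat equations with
multiplicative noise on the unit sphere,
J.\ Complexity {\bf 50}, 43--65. arXiv:1706.02838.
\medskip

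\noindent
Kruse, R. (2014),
Consistency and stability of a Milstein-Galerkin finite element scheme
for semilinear SPDE,
Stoch.\ Partial Differ.\ Equ.\ Anal.\ Comput.\ {\bf 2}, 471--516.
arXiv:1307.4120.
\medskip

\noindent
M\"uller-Gronbach, T., and Ritter, K. (2007a),
Lower bounds and nonuniform time discretization for approximation of
stochastic heat equations,
Found.\ Comput.\ Math.\ {\bf 7}, 135--181.
\medskip

\noindent
M\"uller-Gronbach, T., and Ritter, K. (2007b),
An implicit Euler scheme with non-uniform time discretization for heat
equations with multiplicative noise,
BIT {\bf 47}, 393--418.
Statement numbers refer to arXiv:math/0604600.

}

\end{document}
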